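\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ex}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\numberwithin{equation}{section}

\title{Locality of the Vacuum Wave-Functional in the Massless and Massive Schwinger Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the logarithm of the vacuum wave-functional of the Schwinger model has a convergent expansion in local terms, at each order in the fields. The massless modes which were thought to prevent this cancel, and the connected kernels decay at the optimal rate $e/\sqrt\pi$. For fermions of mass $m>0$ and vanishing vacuum angle we prove decay at rate $m$ for every coupling, uniformly in the Euclidean time and in the time step used as regulator. The large time limit exists. It has non-vanishing continuum limits along subsequences, and these are local in the same sense. The proof yields a mass gap for the Hamiltonian lattice model at all couplings. For rapidly varying fields, a reweighted local expansion converges geometrically to the vacuum functional.
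\end{abstract}

\section{Introduction}

A practical use of the Schr\"odinger representation \cite{Sym} requires some way of describing a wave-functional (WF) by a list of numbers. In a theory with a mass gap the natural candidates are the coefficients of a derivative expansion of its logarithm. Mansfield argued that these determine the WF even for rapidly varying fields, through analyticity in a scale parameter \cite{M}. For the method to be reliable one must know that the expansion exists, where it converges, and what is lost by truncating it.

Mansfield and Nolland \cite{MN} tested the method on the massless Schwinger model. They computed the vacuum WF and concluded that it has no local expansion, in spite of the mass gap, because it contains unphysical massless modes. They turned instead to the Schr\"odinger functional at Euclidean time $\tau$, expanded it for fields varying slowly on the scale $\tau$, and recovered the vacuum by resummation followed by the limit $\tau\to\infty$. Finite time expansions were also developed for perturbative Yang--Mills theory \cite{MS}. A general argument for them, based on treating a space coordinate as time, was given in \cite{MN2}. It uses a gap of order $1/\tau$ and assumes that certain spectral sums converge, so it gives no estimate that survives at large $\tau$.

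We will show that the vacuum WF itself is local, and that this does not depend on the solvability of the model. There are three results. Each holds at every order in the fields, for one flavour and vanishing vacuum angle.

First, in the massless continuum model the connected kernels of the vacuum WF decay exponentially at the rate $M=e/\sqrt\pi$, and this rate is optimal. The derivative expansion converges for momenta with $\frac12\sum|p_i|<M$. This reverses the conclusion of \cite{MN}.

Second, for any fermion mass $m>0$ and any coupling $e$, the decay and convergence hold with $m$ in place of $M$. Here the Schr\"odinger functional is defined by slicing Euclidean time in steps $a$, and our constants are independent of $e$, $\tau$ and $a$. The limit $\tau\to\infty$ exists. Continuum limits exist along subsequences, do not vanish, and obey the same bounds; we do not prove that all subsequences have the same limit. The main step is a spectral bound for the Hamiltonian lattice Schwinger model with Wilson fermions and open ends. At every coupling, volume and lattice spacing its ground state is unique, neutral excitations cost at least $2m$, and states of charge $Q$ cost at least $m|Q|$.

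Third, in both models the vacuum kernels at arbitrarily large momenta are limits of explicit local expressions, with an error which falls geometrically in the number of derivatives retained.

Several ingredients have a history. The massless vacuum WF was found on a circle in \cite{HL}, and Jastrow forms in the density representation appear in \cite{FMS}. The massless model with boundaries is solved by bosonization in \cite{Oku}. The constructive results for the massive theory that are closest to our spectral bound use an expansion in the fermion mass \cite{FS}. We use correlation inequalities instead. They combine Ginibre's duplicate variables \cite{Gin} with cluster swapping for height functions \cite{She}. The way we apply them follows scalar field theory, where the two-point function controls the gap \cite{Sim} and monotonicity gives the infinite volume limit \cite{GRS}. Our ultraviolet estimate is a boundary version of the positivity argument of Vafa and Weingarten type \cite{VW}.

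Section 2 defines the kernels and gives a criterion for their decay. Section 3 verifies it for the massless vacuum, and section 4 for the massive model. In section 5 we deduce the local expansion, resum it, and remove the regulator. Section 6 discusses the scope of the results.

\section{Kernels of the Wave-Functional}

We work on the infinite line, with the fermion representation of \cite{FJ} in the form used in \cite{MN}. After a local projection the arguments $u$ and $u^\dagger$ of a WF have one component each, and we absorb constant factors into them. Gauge invariance lets us set the boundary gauge field ${\cal A}$ to zero. It is restored in a local term by making each derivative covariant.

Normalized to one at $u=u^\dagger=0$, the WF's that we need have the form
\be
\Psi[u,u^\dagger]=\Big\langle\exp\int dx\,(u^\dagger\chi+\chi^\dagger u)\Big\rangle ,
\ee
where $\chi^-=\chi$ and $\chi^+=\chi^\dagger$ are the components of the Euclidean fermion field left free at the boundary. Take a set $X=\{1,\dots,n\}$ of labels, each with a charge $q_i=\pm1$ and a test function $f_i$. For $Y\subset X$ put
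\be
S(Y)=\Big\langle\prod_{i\in Y}\int dz_i\,f_i(z_i)\chi^{q_i}(z_i)\Big\rangle .
\ee
This vanishes unless $Y$ is neutral. We write $S(z_1,\dots,z_n)$ for the unsmeared kernel. The coefficients of $\log\Psi$ are the connected kernels
\be\label{conn}
W(X)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\;{\rm sgn}(\pi)\prod_{Y\in\pi}S(Y),
\ee
where $\pi$ runs over partitions of $X$ into neutral blocks and ${\rm sgn}(\pi)$ is the sign from reordering the fermions.

Given a mass $\mu$, divide the line into cells $I_r=[r\ell,(r+1)\ell)$ of length $\ell=1/\mu$. Let $f_i$ be supported in $I_{r_i}$, and put $\Delta=\max r_i-\min r_i$. The estimate we are after is
\be\label{decay}
|W(X)|\le C_n\,\ex^{-\Delta}\prod_{i=1}^n\|f_i\| .
\ee
Norms of functions are $L^2$ norms. Throughout, $C_n$ denotes a constant depending only on $n$, and $C$ a numerical constant; their values may change between formulae. Note that (\ref{decay}) controls coincident points as well as large separations.

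To prove it we will attach a complex variable $s_\nu$ to each of several empty stretches lying between occupied cells. Suppose that the $S(Y)$ extend to entire functions of these variables with the following properties.
\begin{itemize}
\item[(a)] The original values are recovered when all $s_\nu=1$.
\item[(b)] When $s_\nu=0$, each $S(Y)$ is the product of the values of $S$ on the parts of $Y$ to the left and right of stretch $\nu$, with the reordering sign.
\item[(c)] For some $R_\nu\ge1$, we have $|S(Y)|\le C_n\prod_{i\in Y}\|f_i\|$ whenever all $|s_\nu|\le R_\nu$.
\end{itemize}
By (b), the generating function factorizes at $s_\nu=0$. Its logarithm then has no term involving both sides, so $W(X)=0$ there. Thus $W(X)/\prod s_\nu$ is entire. The maximum principle, with (\ref{conn}) and (c), gives at $s_\nu=1$
\be\label{schwarz}
|W(X)|\le C_n\prod_\nu R_\nu^{-1}\prod_i\|f_i\| .
\ee

\section{The Massless Vacuum}

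\subsection{Gaussian Representation}

Write $A_\mu=\partial_\mu\eta+\epsilon_{\mu\nu}\partial_\nu\phi$ on the half-plane, with $\phi=0$ on its boundary. The fermion integral is evaluated in section 3 of \cite{MN}, with the result
\be\label{gauss}
\Psi=\Big\langle\exp\int dx\,dy\;u^\dagger(x)\,\ex^{i\xi(x)}\,\frac1\pi{\cal P}\frac1{x-y}\,\ex^{-i\xi(y)}\,u(y)\Big\rangle_\phi ,
\qquad \xi(x)=e\int_0^x\dot\phi\big|_{t=0} .
\ee
The average is Gaussian, with action $\frac12\int[(\partial^2\phi)^2+M^2(\partial\phi)^2]$. We take (\ref{gauss}) as our starting point.

The covariance of $\phi$ is $(G_0-G_M)/M^2$, where
\be
G_M(p;t,t')=\frac{\ex^{-\omega|t-t'|}-\ex^{-\omega|t+t'|}}{2\omega},\qquad \omega=\sqrt{p^2+M^2},
\ee
is the Dirichlet Green function. Differentiating in $t$ and $t'$ shows that the boundary value of $\dot\phi$ has covariance $(\omega-|p|)/M^2$. Since $e^2=\pi M^2$,
\be\label{Phi}
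\Phi(x)\equiv-\tfrac12\big\langle(\xi(x)-\xi(0))^2\big\rangle
=\frac12\int_{-\infty}^\infty dp\,\Big(\frac1{|p|}-\frac\omega{p^2}\Big)(1-\cos px).
\ee
The integrand is that of \cite{MN}. The prefactor is printed there as $1/2\pi$ in one place and as $1$ in another. Its value $\frac12$ will be essential.

For fixed $\xi$, the contribution to $S(Y)$ is a determinant of matrix elements $\int f_i\,Kf_j$, where $K$ is the Hilbert transform conjugated by a phase. Hence $\|K\|=1$. Such a determinant is a matrix element of an exterior power of $K$ between two wedge products, so for any $K$ with $\|K\|\le1$
\be\label{gram}
\Big|\det\Big(\int f_i\,Kf_j\Big)_{q_i=-1,\;q_j=1}\Big|\le\prod_{i\in Y}\|f_i\| .
\ee
Averaging over $\phi$ gives
\be\label{L2}
|S(Y)|\le\prod_{i\in Y}\|f_i\| .
\ee

By continuity it is now enough to prove (\ref{decay}) for bounded $f_i$. For these we may define the principal values by removing $|z_i-z_j|<\epsilon$ for {\em every} pair. Indeed, in one term of the determinant the $n/2$ paired differences and any one further difference are independent coordinates. The extra excisions therefore change that term by $O(\epsilon|\log\epsilon|^{n/2})$. The truncated Hilbert transforms are uniformly bounded and converge strongly. So the excised integrals converge to $S(Y)$, and stay bounded when the $f_i$ are multiplied by arbitrary phases. This allows us to use pointwise identities between kernels without meeting contact terms.

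\subsection{Cancellation of the Massless Modes}

For $z_1>\dots>z_n$ and $\sum q_i=0$, Cauchy's determinant formula and the Gaussian average give
\be\label{cauchy}
S(z_1,\dots,z_n)=\pi^{-n/2}\prod_{i<j}z_{ij}^{\,q_iq_j}\;\exp\Big\{-\sum_{i<j}q_iq_j\Phi(z_{ij})\Big\},\qquad z_{ij}=z_i-z_j .
\ee
Other orderings follow by antisymmetry. In (\ref{Phi}) we substitute $\omega/p^2=M/p^2+1/(\omega+M)$, and define
\be\label{g}
g(x)=\frac12\int_{-\infty}^\infty dp\,\frac{\cos px}{\omega+M}
=\int_M^\infty dE\,\frac{\sqrt{E^2-M^2}}{E^2}\,\ex^{-E|x|} .
\ee
The second form comes from wrapping the contour round the cut of $\omega$. With a cutoff $\Lambda\to\infty$, the remaining integrals are
\begin{gather}
\int_0^\Lambda dp\,\frac{1-\cos px}{p}=\log\Lambda|x|+\gamma_E+o(1),\qquad
\int_0^\Lambda\frac{dp}{\omega+M}=\log\frac{2\Lambda}M-1+o(1),\nonumber\\
\int_0^\infty dp\,\frac{1-\cos px}{p^2}=\frac\pi2|x| ,
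\end{gather}
where $\gamma_E$ is Euler's constant. Therefore
\be
\Phi(x)=\log\kappa|x|-\frac{\pi M}2|x|+g(x),\qquad \kappa=\tfrac12M\ex^{\gamma_E+1}.
\ee

The logarithm has coefficient one, so it cancels the whole Cauchy product in (\ref{cauchy}). Let $Q(x)=\sum_{z_i<x}q_i$. Neutrality implies $\sum_{i<j}q_iq_j=-n/2$ and $\sum_{i<j}q_iq_jz_{ij}=-\int Q^2dx$, and we arrive at
\be\label{gas}
S(z_1,\dots,z_n)=\Big(\frac\kappa\pi\Big)^{n/2}\exp\Big\{-\frac{\pi M}2\int dx\,Q(x)^2-\sum_{i<j}q_iq_j\,g(z_{ij})\Big\} .
\ee

No massless propagation is left. The term $1/|p|$ in $\Phi$ has cancelled against the free fermion propagators, which can be seen only after antisymmetrizing. The first term of (\ref{gas}) is a one-dimensional Coulomb energy, and exerts no force between separated neutral groups. The second has range $1/M$. The screened configurations noted in \cite{MN} are indeed unsuppressed in $\Psi$, but their weight tends exponentially to a product, which drops out of $\log\Psi$. We now make this quantitative.

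\subsection{Decay of the Connected Kernels}

Take $\ell=1/M$, and let $\nu$ label the maximal runs of empty cells between occupied ones. Call their lengths $d_\nu$. For a neutral subset $Y$, let $Q_\nu$ be its charge to the left of run $\nu$. We deform (\ref{gas}) in two ways. We multiply it by $s_\nu$ for each run with $Q_\nu\ne0$. We also multiply $g(z_{ij})$ by the product $s_{ij}$ of the $s_\nu$ for runs between $z_i$ and $z_j$. Properties (a) and (b) are immediate.

For (c), take $R_\nu=\ex^{M(d_\nu-\ell)}$. Translate the groups of occupied cells so that every run has length $\ell$, and call the new positions $z_i'$. The deformed kernel is $S(z')F(z')$, where
\be
F(z')=\prod_{\nu:\,Q_\nu\ne0}s_\nu\,\ex^{-\frac\pi2MQ_\nu^2(d_\nu-\ell)}\;
\exp\Big\{-{\sum_{i<j}}'q_iq_j\big[s_{ij}\,g(z'_{ij}+D_{ij})-g(z'_{ij})\big]\Big\} .
\ee
The primed sum is over pairs separated by at least one run, and $D_{ij}$ is the sum of $d_\nu-\ell$ over those runs.

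Each factor in front has modulus at most one, because $\pi/2>1$. Also $|s_{ij}|\le\ex^{MD_{ij}}$, so (\ref{g}) gives, for derivatives of every order $k\ge0$,
\be
|s_{ij}\,g^{(k)}(x+D_{ij})|\le|g^{(k)}(x)|\le|g^{(k)}(\ell/2)|,\qquad x\ge\ell/2 .
\ee
Enlarge each cell by $\ell/4$ on both sides. On the product of the enlarged cells $F$ is smooth, and in units $M=1$ each of its derivatives is bounded independently of the $d_\nu$ and $s_\nu$. After multiplication by a fixed smooth cutoff, $F$ therefore has a Fourier series whose coefficients have absolute sum at most $C_n$. Each Fourier mode just multiplies the $f_i$ by phases. Applying (\ref{L2}) term by term proves (c).

There are at least $\Delta+1-n$ empty cells and at most $n-1$ runs, so $\prod R_\nu\ge\ex^{\Delta+2-2n}$. By (\ref{schwarz}), {\em the massless vacuum satisfies (\ref{decay}) with $\mu=M$, for every $n$.}

No faster decay is possible. Take two neutral pairs of fixed sizes $x$ and $y$, a distance $D$ apart. The sum of $q_iq_jg(z_{ij})$ between the pairs is
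\be
\pm\int_M^\infty dE\,\frac{\sqrt{E^2-M^2}}{E^2}\,\ex^{-ED}(1-\ex^{-Ex})(1-\ex^{-Ey}),
\ee
which is asymptotic to a non-zero multiple of $D^{-3/2}\ex^{-MD}$. The crossed pairing in (\ref{conn}) is only $O(\ex^{-\pi MD})$. So the connected four-point kernel behaves as $D^{-3/2}\ex^{-MD}$.

\section{The Massive Model}

\subsection{The Time-Sliced Schr\"odinger Functional}

Now let $m>0$. Divide the time $\tau=Na$ into $N\ge2$ slices, leaving $x$ continuous. We use Wilson's form of the time derivative, which supplies the boundary projections $P_\pm=\frac12(1\pm\gamma^0)$ automatically \cite{Sint}. In the Weyl gauge the action is
\begin{align}
\int dx\,\Big\{&\sum_{k=1}^Na\,\bar\psi_k\big[\gamma^1(\partial_x+ieA_k)+m+a^{-1}\big]\psi_k\nonumber\\
&+\sum_{k=1}^{N-1}\Big[\frac{(A_{k+1}-A_k)^2}{2a}-\bar\psi_kP_+\psi_{k+1}-\bar\psi_{k+1}P_-\psi_k\Big]\Big\} .\label{action}
\end{align}
Here $A_1={\cal A}=0$ and the other $A_k$ are integrated. At the far end, the electric field and the fermionic boundary data vanish.

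Choose $\gamma^0=\sigma^3$ and $\gamma^1=-\sigma^1$, and put
\be
\psi_k=\frac{(-1)^{k-1}}{\sqrt a}\binom{c_{2k-1}}{c_{2k}},\qquad
\bar\psi_k\gamma^1=\frac{(-1)^{k-1}}{\sqrt a}\,(c^\dagger_{2k-1},\,c^\dagger_{2k}) .
\ee
The sources couple to $\chi=c_1/\sqrt a$ and $\chi^\dagger=c_1^\dagger/\sqrt a$. The fermionic action becomes $\int c^\dagger Dc$, with $D=\partial_x+ieA+T$. The diagonal matrix $A$ equals $A_k$ on both sites of slice $k$. The only non-zero entries of $T$ are $T_{j,j+1}=T_{j+1,j}=-t_j$, where $t_j=m+1/a$ for odd $j$ and $t_j=1/a$ for even $j$.

Following \cite{M,MN2}, we regard $x$ as the evolution parameter. The $c_j$ become fermion operators, and $A_k$ couples to the charge $c_{2k-1}^\dagger c_{2k-1}+c^\dagger_{2k}c_{2k}-1$. Define heights
\be
h_j=\sum_{i>j}\big(c_i^\dagger c_i-\tfrac12\big),\qquad 0\le j\le2N ,
\ee
so that $h_0=Q$ is the total charge. Summation by parts turns the coupling into $ie\sum_k(A_{k+1}-A_k)h_{2k}$. The Gaussian integral over the differences then gives
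\be\label{H}
H=-\sum_{j=1}^{2N-1}t_j\big(c_j^\dagger c_{j+1}+c^\dagger_{j+1}c_j\big)+\sum_{j=1}^{2N-1}\lambda_jh_j^2 ,
\ee
with $\lambda_j=e^2a/2$ for even $j$ and $\lambda_j=0$ for odd $j$. This is the lattice Schwinger Hamiltonian with Wilson fermions. It is a finite matrix, and the precise meaning of (\ref{action}) is that the $S(Y)$ are its $x$-ordered ground state correlations. It will be useful to allow arbitrary $\lambda_j\ge0$.

We need one property of the free operator. Let $\Gamma$ act as $-\sigma^1$ on each slice. Then
\be\label{shift}
\Gamma T=m+a^{-1}(1+\Sigma),\qquad(\Sigma y)_{2k-1}=y_{2k+1},\qquad(\Sigma y)_{2k}=y_{2k-2},
\ee
where components outside $1,\dots,2N$ are zero. Completing squares,
\be\label{coer}
{\rm Re}\,(y,\Gamma Ty)=m\|y\|^2+\frac1{2a}\Big(\sum_{j=1}^{2N-2}|y_j+y_{j+2}|^2+|y_1|^2+|y_2|^2+|y_{2N-1}|^2+|y_{2N}|^2\Big).
\ee
In particular $\|Ty\|\ge m\|y\|$. The spectrum of $T$ is symmetric, since $T$ anticommutes with $(-1)^j$. So at $\lambda=0$ the ground state is unique and neutral, charge $Q$ costs at least $m|Q|$, and a neutral excitation costs at least $2m$.

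\subsection{A Correlation Inequality}

Occupation states correspond to sequences with $h_{2N}=0$ and $h_j-h_{j+1}=\pm\frac12$. The hopping term on bond $j$ changes $h_j$ by $\pm1$ and leaves the other heights alone. Its matrix element is $-t_j$ whenever the new sequence is allowed. Likewise $c_1^\dagger$ and $c_1$ change $h_0$ by $\pm1$, with matrix element one. There are no fermionic signs, because the chain is open and site 1 is at its end.

Expanding $\ex^{-\beta H}$ in the hopping gives a positive measure on paths $h(x)$ of period $\beta$. A path has a factor $t_j\,dx$ for each jump of $h_j$ with $j\ge1$, and a factor $\exp(-\int\sum_j\lambda_jh_j^2\,dx)$. Let $Z(b)$ be the total weight when $h_0(x)$ is a prescribed integer function $b(x)$ with unit jumps. For constant $b=Q$ this is the trace of $\ex^{-\beta H}$ in the sector of charge $Q$. A jump of $b$ is an insertion of $c_1^\dagger$ or $c_1$. The weights are invariant under $h\to-h$.

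Take two independent paths $h$ and $h'$, and set
\be
v=h+h',\qquad w=h-h' .
\ee
Both are integer valued. In these variables the allowed pairs are exactly those with
\be
v_{2N}=w_{2N}=0,\qquad|v_j-v_{j+1}|+|w_j-w_{j+1}|=1 .
\ee
A jump changes $(v_j,w_j)$ by one of the four vectors $(\pm1,\pm1)$, each with weight $t_j\,dx$. The potential is $\frac12\sum\lambda_j(v_j^2+w_j^2)$.

Call a connected component of $\{(j,x):v_j(x)\ne0\}$ a $v$-cluster. Connections run along $x$ at fixed $j$, or between neighbouring $j$ at fixed $x$. Since $v$ changes by at most one at a time, it has a single sign on each cluster. Reversing that sign preserves the constraints, the jump times and the weight. The same is true of $w$. Hence {\em given $|v|$ and $|w|$, the signs of all $v$-clusters and $w$-clusters are independent and uniformly distributed.} Any product of these signs has conditional mean zero or one. A polynomial in the signs, with coefficients that are non-negative functions of $|v|$ and $|w|$, therefore has non-negative mean.

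We draw two consequences. First take $b=0$ in both copies, so that $\langle h\rangle=0$. Let $A$ and $B$ be two points $(j,x)$, and let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average over both copies. Since $h^2-h'^2=vw$,
\be\label{mono1}
-\frac\partial{\partial\lambda_j}\langle h_Ah_B\rangle
=\frac14\int dx\,\big\langle\!\big\langle(v_Aw_B+w_Av_B)\,v_j(x)w_j(x)\big\rangle\!\big\rangle\ge0 .
\ee

Next fix $b\ge0$, and label by $\epsilon$ the connected components of the set where $b\ne0$. Let $\sigma b$ be the function obtained by giving component $\epsilon$ the sign $\sigma_\epsilon$. For any set $J$ of components define
\be\label{ZJ}
Z_J=\sum_\sigma\Big(\prod_{\epsilon\in J}\sigma_\epsilon\Big)\frac{Z(\sigma b)}{Z(0)} .
\ee
Let $d{\sf P}$ be the unnormalized measure on pairs of paths with $|v_0|=|w_0|=b$. It has the same sign symmetry, including for clusters which touch $j=0$. If $\sigma^v_\epsilon$ and $\sigma^w_\epsilon$ are the boundary signs, the condition $h_0'=0$ says that they agree. Thus
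\be\label{mono2}
-\frac{\partial Z_J}{\partial\lambda_j}
=\frac1{Z(0)^2}\int dx\int d{\sf P}\;\prod_{\epsilon\in J}\sigma^v_\epsilon\;\prod_\epsilon\frac{1+\sigma^v_\epsilon\sigma^w_\epsilon}2\;v_j(x)w_j(x)\ge0 .
\ee

\subsection{The Mass Gap}

Let $E_Q$ be the lowest energy in the sector of charge $Q$. For constant $b=|Q|\ne0$ and empty $J$ we have $Z_J=2Z(Q)/Z(0)$. By (\ref{mono2}) this is at most its value at $\lambda=0$. Letting $\beta\to\infty$ gives
\be\label{charged}
E_Q-E_0\ge m|Q| .
\ee

The hopping connects all neutral configurations. By the Perron--Frobenius theorem the neutral sector has a unique ground state $\Omega$, whose components are strictly positive. Every neutral vector is therefore of the form $F\Omega$, with $F$ a function of the heights. For real $F$ and $b=0$,
\be\label{cov}
\langle F(0)F(x)\rangle-\langle F\rangle^2=\tfrac12\big\langle\!\big\langle[F(h(0))-F(h'(0))]\,[F(h(x))-F(h'(x))]\big\rangle\!\big\rangle .
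\ee
Suppose no $w$-cluster meets both the line at $0$ and the line at $x$. Reversing all the $w$-clusters that meet the first line exchanges $h(0)$ with $h'(0)$, and changes nothing at $x$. Such configurations cancel in (\ref{cov}).

On the other hand, $|w|\ge1$ on a cluster. So the probability that $A$ and $B$ lie in the same $w$-cluster is at most $\langle\!\langle w_Aw_B\rangle\!\rangle=2\langle h_Ah_B\rangle$. Using (\ref{mono1}),
\be
\big|\langle F(0)F(x)\rangle-\langle F\rangle^2\big|\le4\max|F|^2\sum_{i,j}\langle h_i(0)h_j(x)\rangle_{\lambda=0} .
\ee
At $\beta=\infty$ the right side is $O(\ex^{-2mx})$. This holds for every $F$, so there is no neutral eigenvalue strictly between $E_0$ and $E_0+2m$. The prefactor depends on $N$, but the exponent does not.

We have shown that {\em for all $e$, $a$, $N$ and $m>0$, the Hamiltonian (\ref{H}) has a unique ground state, its neutral excitations cost at least $2m$, and its charged sectors obey (\ref{charged}).} With $\hat H=H-E_0$ and $\Pi=|\Omega\rangle\langle\Omega|$, it follows that
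\be\label{gap}
\hat H\ge m\,(1-\Pi).
\ee

\subsection{A Bound Independent of the Cutoff}

The gap alone does not give (\ref{decay}), since $\|\chi\|=a^{-1/2}$ diverges. To control short distances we restore the gauge field, on a circle of length $\beta$ with antiperiodic fermions.

For smooth real $A$ the operator $\Gamma(\partial_x+ieA)$ is anti-Hermitian. So (\ref{coer}), integrated over $x$, also holds with $\Gamma D$ in place of $\Gamma T$, and $D$ has no zero modes. The fermionic trace $Z_A$ in this background, taken over all charges, vanishes only when there is a zero mode. Charge conjugation $c_j\to(-1)^jc_j^\dagger$ gives $Z_A=Z_{-A}$, and complex conjugation gives $Z_{-A}=\overline{Z_A}$. Thus $Z_A$ is real and never zero, and scaling $A$ to zero shows that $Z_A>0$.

The propagator of $\chi$ is the operator $K_A$ defined by $K_Af=y_1$, where $(Dy)_j=\delta_{j1}f/a$. Now $(\Gamma Dy)_j=-\delta_{j2}f/a$, so (\ref{coer}) gives
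\be
\|y_1\|^2\le-2\,{\rm Re}\,(y_2,f)-\|y_2\|^2\le\|f\|^2 .
\ee
Hence $\|K_A\|\le1$ in every background. By Wick's theorem and (\ref{gram}), the trace with smeared insertions is bounded by $Z_A\prod\|f_i\|$.

Average this inequality over the Gaussian gauge field, smoothed in $x$ by an approximate delta function. In the path expansion the smoothing replaces $h_{2k}$ in the potential by its convolution with that function. It can therefore be removed by dominated convergence. With ${\cal T}$ denoting ordering in $x$, we obtain
\be\label{trace}
\Big|\Tr\,{\cal T}\Big[\ex^{-\beta\hat H}\prod_i\chi^{q_i}(f_i)\Big]\Big|\le\Tr\,\ex^{-\beta\hat H}\;\prod_i\|f_i\| .
\ee

Let $B$ be the evolution operator across one cell of length $\ell$, with any number of ordered insertions $\chi^{q_i}(f_i)$ in that cell. Its adjoint has the same form, with reflected and conjugated insertions. We use the method of multiple reflections \cite{FILS}, applying (\ref{trace}) with $\beta=2r\ell$:
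\be
\|B\|^{2r}\le\Tr\,(B^\dagger B)^r\le4^N\prod_i\|f_i\|^{2r}.
\ee
Taking the $2r$-th root and letting $r\to\infty$ gives $\|B\|\le\prod\|f_i\|$.

Now put $\ell=1/m$. Up to a reordering sign, $S(Y)$ is the expectation in $\Omega$ of a product of such operators, one for each cell. In each cell $\nu$ which lies between occupied cells and contains no member of $X$, replace
\be
\ex^{-\ell\hat H}\;\longrightarrow\;\Pi+s_\nu(1-\Pi)\,\ex^{-\ell\hat H}.
\ee
This gives (a) and (b). By (\ref{gap}) the new operator has norm one for $|s_\nu|\le\ex^{m\ell}$, so (c) holds with $\log R_\nu=1$. There are at least $\Delta+1-n$ such cells. Hence {\em the massive Schr\"odinger functional satisfies (\ref{decay}) with $\mu=m$, and $C_n$ is independent of $e$, $m$, $a$ and $\tau$.}

\subsection{The Large Time Limit}

Take the chain with $N+1$ slices and send $\lambda_{2N}\to\infty$. This forces $h_{2N}=0$, so the last slice decouples and cancels from $Z(b)/Z(0)$. What remains is the chain with $N$ slices. By (\ref{mono2}), each $Z_J$ is therefore non-decreasing in $N$.

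For $z_1>\dots>z_n$ and $b(x)=\sum_{z_i<x}q_i$ we have
\be
a^{n/2}S(z_1,\dots,z_n)=\lim_{\beta\to\infty}\frac{Z(b)}{Z(0)} .
\ee
This is at most one, since $\|c_1\|=1$. So at $\beta=\infty$ the $Z_J$ formed from $|b|$ are bounded and monotone in $N$, and they converge. Inverting the finite Fourier transform (\ref{ZJ}) shows that every kernel converges pointwise. The smeared kernels converge by dominated convergence.

Thus {\em for each $a$ the vacuum functional $\lim_{\tau\to\infty}\Psi_\tau$ exists, and satisfies (\ref{decay}) with $\mu=m$ and the same constants.}

\section{The Local Expansion}

\subsection{Convergence}

We treat both models together, with $\mu=M$ or $\mu=m$. For momenta with $\sum p_i=0$ put $|p|_*=\frac12\sum|p_i|$. By translation invariance, the Fourier transform of the connected kernel, with the momentum delta function removed, is
\be\label{FT}
\widehat W_n(p)=\mu\sum_{r_2,\dots,r_n}W(X),\qquad f_i(z)=1_{I_{r_i}}(z)\,\ex^{ip_iz},\quad r_1=0 .
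\ee
Let the momenta be complex. Since their imaginary parts sum to zero, $|\sum r_i\,{\rm Im}\,p_i|\le\Delta\,|{\rm Im}\,p|_*$, and so
\be
\prod_i\|f_i\|\le\mu^{-n/2}\exp\big\{(\Delta+2)\,|{\rm Im}\,p|_*/\mu\big\}.
\ee
At most $(2\Delta+1)^{n-1}$ terms of (\ref{FT}) have a given $\Delta$. It follows from (\ref{decay}) that $\widehat W_n$ is analytic in the tube $|{\rm Im}\,p|_*<\mu$, and that for $0<\mu'<\mu$
\be\label{tube}
|\widehat W_n(p)|\le B_n\equiv\frac{C_n\,\mu^{1-n/2}}{(1-\mu'/\mu)^n}\qquad{\rm if}\quad|{\rm Im}\,p|_*\le\mu' .
\ee

Let $\widehat W_n^{(k)}$ be the part of the Taylor series at $p=0$ that is homogeneous of degree $k$. Being a polynomial, it represents a local term with $n$ fields and $k$ derivatives. Cauchy's estimate along the complex line through $p$ gives
\be\label{local}
|\widehat W_n^{(k)}(p)|\le B_n\Big(\frac{|p|_*}{\mu'}\Big)^k,\qquad\quad
\widehat W_n(p)=\sum_{k=0}^\infty\widehat W_n^{(k)}(p)\quad{\rm for}\quad|p|_*<\mu .
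\ee
This is the local expansion of the vacuum WF. At order $n$ it converges for all fields whose momenta lie in a closed interval inside $(-2\mu/n,2\mu/n)$.

In the massless model the coefficients are moments of the connected kernels built from (\ref{gas}). For example, the quadratic part of $\log\Psi$ is
\be
-\sum_{k=0}^\infty a_k\int dx\,u^\dagger\partial_x^{2k+1}u,\qquad
a_k=\frac{2\kappa}{\pi\,(2k+1)!}\int_0^\infty dx\,x^{2k+1}\,\ex^{-\pi Mx/2+g(x)} .
\ee
Since $g\to0$ at infinity, $a_k\sim(2\kappa/\pi)(2/\pi M)^{2k+2}$. The radius of convergence at this order is exactly $\pi M/2$.

\subsection{Rapidly Varying Fields}

The bound (\ref{tube}) is uniform in the real parts of the momenta, so we can resum (\ref{local}) by the standard device of a conformal map \cite{CF}. Fix any $\Lambda>0$ and put $\zeta_0=\tanh(\pi\Lambda/4\mu')$. On the unit disc $|{\rm Im}\,{\rm artanh}\,\zeta|<\pi/4$. For real $p$ with $|p|_*\le\Lambda$, the function
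\be
\zeta\mapsto\widehat W_n\Big(\frac{{\rm artanh}\,\zeta}{{\rm artanh}\,\zeta_0}\,p\Big)
\ee
is therefore analytic on the disc and bounded by $B_n$. Its Taylor coefficients obey the same bound, and its value at $\zeta_0$ is $\widehat W_n(p)$.

Let $\rho_{k,L}$ be the Taylor polynomial of degree $L$ of $({\rm artanh}\,\zeta/{\rm artanh}\,\zeta_0)^k$, evaluated at $\zeta_0$. These numbers lie in $[0,1]$ and depend on the model only through $\Lambda/\mu'$. Truncating the series in $\zeta$ gives
\be\label{resum}
\Big|\widehat W_n(p)-\sum_{k=0}^L\rho_{k,L}\,\widehat W_n^{(k)}(p)\Big|\le B_n\,\frac{\zeta_0^{L+1}}{1-\zeta_0},\qquad|p|_*\le\Lambda .
\ee
Thus on any bounded range of momenta the vacuum kernels are approximated, with geometrically small error, by local terms with at most $L$ derivatives.

\subsection{Removing the Regulator}

In the massive model (\ref{tube}) is independent of $a$. By Montel's theorem and a diagonal argument, every sequence $a\to0$ has a subsequence along which all the vacuum kernels converge, uniformly on compact subsets of their tubes. The limits satisfy (\ref{tube}), (\ref{local}) and (\ref{resum}). It remains to check that they do not simply vanish. We will show that for $am\le1$ and real $p$ the vacuum kernel obeys
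\be\label{lower}
|\widehat W_2(p,-p)|\ge\frac{m|p|}{C\,(p^2+m^2+e^4/m^2)} .
\ee
It suffices to do this for all large $N$.

Define a one-particle vector by $\alpha_{2k}=0$ and
\be
\alpha_{2k-1}=(-1)^{k-1}\sqrt a\,\max\{0,\,1-(k-1)am\}.
\ee
Then $\|\alpha\|^2\le2/m$ and $\|T\alpha\|^2\le8m$. Put $c^\dagger(\alpha)=\sum\alpha_jc_j^\dagger$ and $\varphi=c^\dagger(\alpha)\Omega$. Charge conjugation and the anticommutator give $(\varphi,\chi^\dagger\Omega)=\frac12$. Charge conjugation also makes the two-point kernel odd, so by the Schwarz inequality
\be\label{CS}
|\widehat W_2(p,-p)|=2|p|\,\big(\chi^\dagger\Omega,(\hat H^2+p^2)^{-1}\chi^\dagger\Omega\big)
\ge\frac{|p|}{2\big(\|\hat H\varphi\|^2+p^2\|\alpha\|^2\big)} .
\ee
If $\alpha^{>k}$ is the restriction of $\alpha$ to slices beyond $k$, commuting $H$ through $c^\dagger(\alpha)$ gives
\be\label{Hphi}
\hat H\varphi=c^\dagger(T\alpha)\Omega+\frac{e^2a}2\sum_kc^\dagger(\alpha^{>k})(2h_{2k}+1)\,\Omega .
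\ee
Only the term containing $h_{2k}$ needs care.

For a block $I$ of consecutive slices, of physical length $|I|$, put $h(I)=a\sum_{k\in I}h_{2k}$. By (\ref{mono1}) its variance is at most the free one. Hence
\be\label{var}
\|h(I)\Omega\|^4\le\big\langle h(I)\hat Hh(I)\big\rangle_{\lambda=0}\;\big\langle h(I)\hat H^{-1}h(I)\big\rangle_{\lambda=0} .
\ee
The first factor is half the expectation of $[h(I),[H,h(I)]]$, and so is at most $|I|/2$.

For the second factor, let $j_I$ be the commutator of $T$ with the one-particle matrix of $h(I)$. It has at most $2|I|/a$ non-zero entries, each $\pm1$. Summing over particles and holes of energies $\varepsilon$ and $\varepsilon'$, the second factor is
\be
\sum\frac{|(j_I)_{\varepsilon\varepsilon'}|^2}{(\varepsilon+\varepsilon')^3}
\le\big\|\,|T|^{-3/4}j_I\,|T|^{-3/4}\big\|_{\rm HS}^2
\le\Big(\frac{2|I|}a\max_i\big(|T|^{-3/2}\big)_{ii}\Big)^2 .
\ee
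From (\ref{shift}) we have $\|Ty\|^2\ge m^2\|y\|^2+a^{-2}\|(1+\Sigma)y\|^2$. Telescoping along a sublattice gives $|y_i|^2\le2\|y\|\,\|(1+\Sigma)y\|$. Together these imply $((T^2+s)^{-1})_{ii}\le a/\sqrt{m^2+s}$. Integrating against $s^{-3/4}ds$ yields $(|T|^{-3/2})_{ii}\le Ca/\sqrt m$. So (\ref{var}) becomes
\be
\|h(I)\Omega\|\le C\,|I|^{3/4}m^{-1/4}.
\ee

Cover the support of $\alpha$ by a block of length at most $4/m$ whose number of slices is a power of two, and bisect it repeatedly. Any two distinct slices lie in opposite halves $I_-$, $I_+$ of exactly one block $I$. Therefore
\be
\Big\|a\sum_kc^\dagger(\alpha^{>k})h_{2k}\Omega\Big\|
=\Big\|\sum_Ic^\dagger(\alpha1_{I_+})\,h(I_-)\Omega\Big\|
\le C\sum_I|I|^{5/4}m^{-1/4}\le Cm^{-3/2}.
\ee
The last step holds because there are at most $4/(m|I|)$ blocks of length $|I|$, which leaves a geometric series. From (\ref{Hphi}) we get $\|\hat H\varphi\|\le C(m^{1/2}+e^2m^{-3/2})$, and (\ref{CS}) gives (\ref{lower}).

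\section{Discussion}

Gauge invariance does not obstruct the local expansion of the Schwinger model vacuum. In the massless model the apparent obstruction cancels against the free fermion determinant, and the range of the connected kernels is set by the physical boson mass. The time parameter of the Schr\"odinger functional is not needed as an infrared regulator. The expansion can be applied to the vacuum directly, with the truncation error (\ref{resum}).

The massive model has no known exact solution, but two inequalities take its place. The electric energy cannot reduce the gap below the free bound, and the boundary propagator is a contraction in every gauge field. Neither requires a small parameter.

Some questions remain. The expansion is taken order by order in the Grassmann fields, and for $m>0$ we have not proved uniqueness of the continuum limit. Our bound on the gap is saturated at $e=0$ in infinite volume, but should be far from sharp when $m\ll e$, where one expects decay at a rate close to $M$. The correlation inequality uses the evenness of the electric energy. It does not cover a general vacuum angle, and some restriction is to be expected, since at $\theta=\pi$ the model has a phase transition \cite{Col}. It also uses a single abelian height function. For several flavours or a non-abelian group, the gap (\ref{gap}) would have to be established by other means.

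\end{document}
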